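# Complete Riemannian extensions with an upper sectional curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pigola and Veronelli proved that every complete Riemannian manifold with boundary has a complete extension without boundary, of prescribed topology. We strengthen this theorem by prescribing a pointwise upper bound for the sectional curvature. The boundary may be noncompact and of any index. In dimensions at most 4, our only hypothesis is the corresponding strict Alexandrov curvature bound. In particular, in these dimensions a CAT(−1) manifold with boundary extends to a complete manifold of curvature less than −1+ε. We show that this fails in every dimension at least 10: there are smooth CAT(−1) balls all of whose complete extensions have curvature exceeding any given constant somewhere.

## 1. Introduction

Let $(M,g)$ be a connected smooth Riemannian manifold of dimension $n\ge2$ with boundary $\Sigma\neq\emptyset$. A *complete extension* of $M$ is a complete Riemannian $n$-manifold without boundary that contains $M$ and whose metric tensor restricts to $g$.

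Let $h$ be the metric of $\Sigma$ and $\nu$ the outward unit normal. Put $A(X,Y)=g(\nabla_X\nu,Y)$, so that Euclidean balls have $A>0$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $A$, and write $\lambda^-=\max(-\lambda,0)$. For a symmetric form $B$ and a 2-plane $\sigma$, let $\det_\sigma B$ be the determinant of $B|_\sigma$ in an orthonormal basis. The Gauss equation for the sectional curvatures reads
$$K_\Sigma(\sigma)=K_M(\sigma)+\det\nolimits_\sigma A .$$

A plane tangent to $\Sigma$ is *concave* if $A$ is negative definite on it. For a continuous function $\kappa$, we write $\operatorname{Curv}M<\kappa$ if $K_M<\kappa$ on all planes and $K_\Sigma<\kappa$ on all concave planes. Given $K_M<\kappa$, the second requirement is equivalent to the following open condition:
$$\text{for each plane }\sigma\subset T\Sigma,\quad K_\Sigma(\sigma)<\kappa\ \text{ or }\ A(X,X)>0\text{ for some }X\in\sigma. \tag{1}$$
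Alexander, Berg and Bishop [ABB] proved that, for constant $\kappa$, $M$ is locally CAT($\kappa$) if and only if $K_M\le\kappa$ on all planes and $K_\Sigma\le\kappa$ on concave planes.

### Previous results

* Pigola and Veronelli ([PV1, Theorem A], published in [PV2]) proved the following. If $M$ is complete and is a closed smooth domain in a manifold $N$ without boundary, then $g$ extends to a complete metric on $N$. The curvature is not controlled.
* In [PV2] they also obtained complete extensions preserving $\mathrm{Ric}<C$, and preserving $K<0$ when $\Sigma$ is compact and strictly convex. They found topological obstructions to extensions with $K\le0$. (The introduction of the arXiv version also lists extensions with $K<C^2$ for compact $\Sigma$. By Theorem 3 below, such a bound cannot in general be the one satisfied by $M$.)
* The strongest extension theorem for negative sectional curvature that I know is due to Wang and Zhu [WZ]. If $M$ is compact, $K_M<0$, and $A$ has at most one negative eigenvalue at each point, then $M$ has a complete extension with $K<0$. They also prescribe its conformal infinity, which we do not consider.

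The papers [PV1, PV2] record the following problem, referring to [ABB, p. 705]. Does a complete simply connected manifold with boundary, of Alexandrov curvature at most $\kappa<0$, have a complete extension with $K\le\kappa+\varepsilon$?

### New results

**Theorem 1.** *Let $(M,g)$ be complete, and a closed smooth domain in a connected $n$-manifold $N$ without boundary. Let $\kappa:N\to\mathbb R$ be continuous, with $\operatorname{Curv}M<\kappa$. Assume one of the following:*

* *(a) $n\le4$;*
* *(b) $K_M(\sigma)+\lambda_1^-\lambda_2^-<\kappa$ for every plane $\sigma\subset T\Sigma$;*
* *(c) $A\le0$ everywhere.*

*Then the following hold.*

1. *For every $\varepsilon>0$, $g$ extends to a complete metric with $K<\kappa$ on an open set $U\subset N$ consisting of $M$ and an exterior collar $\Sigma\times[0,1)$. Moreover, there is a $(1+\varepsilon)$-Lipschitz retraction $U\to M$.*
2. *If $\kappa>0$ on $N\setminus M$, then $g$ extends to a complete metric with $K<\kappa$ on all of $N$.*

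Every $M$ satisfies the hypotheses, with (b), for a suitable positive function $\kappa$. So part 2 strengthens the Pigola–Veronelli theorem in its full generality.

If $A$ has at most one negative eigenvalue, then $\lambda_1^-\lambda_2^-=0$ and the only hypothesis is $K_M<\kappa$. Thus part 1 extends the existence statement of [WZ] to noncompact manifolds and boundaries, to arbitrary bounds $\kappa$, and to boundaries of any index.

**Corollary 2.** *Let $n\le4$, let $M$ be complete, and let $\kappa<0$ be constant. Then $M$ is CAT($\kappa$) if and only if, for every $\varepsilon>0$, it has a simply connected complete extension $U$ with $K<\kappa+\varepsilon$ and $d_U\le d_M\le(1+\varepsilon)d_U$ on $M$.*

**Theorem 3.** *For every $n\ge10$ and every $C\in\mathbb R$ there is a smooth metric on the closed $n$-ball which has $\operatorname{Curv}<-1$, hence is CAT($-1$), and has no complete extension with $K\le C$.*

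So the problem above has a positive answer for $n\le4$ and a negative answer for $n\ge10$. Dimensions 5 to 9 are not decided here.

The collar in Lemma 4 interpolates second fundamental forms, as in the gluing constructions of [P, K, F, WZ]. Conformal control of curvature goes back to Greene [G]. The proof of Theorem 3 uses a Bochner formula of the kind found in geometric superrigidity [MSY], and averages energy over geodesics as in [Cr].

## 2. Two collar constructions

In this section $M$ is a closed smooth domain in a Riemannian manifold $(N,\bar g)$, $\kappa$ is continuous on $N$, and $K_M<\kappa$. Near $\Sigma$ we use Fermi coordinates $\bar g=dt^2+h_t$, with $t>0$ outside $M$. Thus $h_0=h$ and $\frac12\partial_th_t|_{t=0}=A$.

Call a positive smooth function *small* if it and its derivatives of order at most 3 are bounded pointwise by a positive continuous function that we are free to prescribe. Small functions exist on every manifold: take $\sum c_i\chi_i$, with $(\chi_i)$ a locally finite compactly supported partition of unity and each $c_i>0$ sufficiently small.

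Our collars are $\{0\le t\le\delta(x)\}$, where $\sqrt\delta$ is small on $\Sigma$. Then $\delta$, its first three derivatives, and $|d\delta|^2/\delta$ are $o(1)$. Here $o(1)$ denotes a quantity tending to zero with the 3-jet of $\sqrt\delta$ at $x$, locally uniformly in $x$. Constants are also locally uniform in $x$. Since smallness is prescribed pointwise, no compactness of $\Sigma$ is needed.

Put $s=t/\delta(x)$. Fix a smooth function $\varphi$ with $\varphi=0$ on $(-\infty,0]$, $\varphi'>0$ on $(0,\infty)$, and $\varphi(1)=1$.

**Lemma 4 (bending).** *Let $B_r$, $r\in[0,1]$, be symmetric 2-tensors on $\Sigma$, jointly continuous in $(x,r)$ and nondecreasing in $r$. Suppose that $B_0=A$ and*
$$K_\Sigma(\sigma)-\det\nolimits_\sigma B_r<\kappa\qquad\text{for all }r\text{ and all }\sigma\subset T\Sigma. \tag{2}$$
*Let $\varepsilon:\Sigma\to(0,\infty)$ be continuous. Then $g$ extends smoothly to a metric $g'$ with $K<\kappa$ on some $M'=M\cup\{0\le t\le\delta\}$, where $\delta<\varepsilon$, such that:*

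* *on the collar, $g'=dt^2+k_t$ with $|k_t-h|<\varepsilon$;*
* *identifying $\partial M'$ with $\Sigma$ by projection, its metric is $\varepsilon$-close to $h$ in $C^2$, and its second fundamental form is $\varepsilon$-close to $B_1$.*

*Proof.* We may assume that $B$ is smooth and $\partial_rB>0$. Indeed, approximate $r\mapsto B_r(x_0)-A(x_0)$ by a Bernstein polynomial plus a small positive multiple of $r\,h(x_0)$. Extend this with constant coefficients near $x_0$. Patch these local paths by a partition of unity on $\Sigma$ and add $A$. The approximation can be made as close as we like, so (2) persists.

Set $Q(x,s)=B_{\varphi(s)}(x)-A(x)$. Then $\partial_sQ=\varphi'(s)P(x,s)$, with $P$ positive definite for $0\le s\le1$. Define
$$k_t=h_t+2\delta(x)\int_0^{t/\delta(x)}Q(x,r)\,dr .$$
This extends $g$ smoothly. At fixed $t$ we have $\partial_xs=-s\,\partial_x\delta/\delta$. Hence the added term and its first two $x$-derivatives are
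$$O\big(\delta+|d\delta|+|\nabla^2\delta|+|d\delta|^2/\delta\big)=o(1).$$
The second fundamental form $\mathrm{II}=\frac12\partial_tk_t$ of the slices satisfies $\mathrm{II}=B_{\varphi(s)}+o(1)$ and
$$\partial_t\mathrm{II}=\tfrac12\partial_t^2h_t+\frac{\varphi'}{\delta}P,\qquad 
\partial_x\mathrm{II}=\tfrac12\partial_x\partial_th_t+(\partial_xQ)(x,s)-s\varphi'\frac{\partial_x\delta}{\delta}P. \tag{3}$$

Every plane $\sigma$ has an orthonormal basis $X,\ aY+b\partial_t$, with $X,Y$ orthonormal and tangent to the slice. (For $n=2$, take $a=0$ and omit $Y$.) By the Gauss, Codazzi and Riccati equations,
$$K_{g'}(\sigma)=a^2\big(K_{k_t}-\det\mathrm{II}\big)(X\wedge Y)+2ab\,\mathcal C+b^2\big(|\mathrm{II}(X,\cdot)|^2-\partial_t\mathrm{II}(X,X)\big),$$
where $\mathcal C$ is linear in the covariant derivative of $\mathrm{II}$ along the slice.

Let $K^0(x,s,\sigma)$ be this expression with the two terms containing $1/\delta$ in (3) omitted and all $o(1)$ terms set to zero. It is continuous and independent of $\delta$. For some $c,C,C'>0$,
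$$K_{g'}(\sigma)\le K^0+o(1)+\frac{\varphi'}{\delta}\big(C|b||d\delta|-2cb^2\big)
\le K^0+o(1)+C'\frac{|d\delta|^2}{\delta}-\frac{c\,\varphi' b^2}{\delta}.$$
At $s=0$ we have $K^0=K_M<\kappa$. At $b=0$ we have $K^0<\kappa$ by (2). Over a compact part of $\Sigma$, therefore, $K^0<\kappa$ with a uniform margin on a neighbourhood of $\{s=0\}\cup\{b=0\}$. Outside this neighbourhood $\varphi'b^2$ has a positive lower bound, and the last term dominates. So $K_{g'}<\kappa$ when $\sqrt\delta$ is small.

The metric of $\{t=\delta(x)\}$ is $h_{\delta(x)}+2\delta\int_0^1Q\,dr+d\delta^2$, which is $h+o(1)$ in $C^2$. The Christoffel symbols of $g'$ are $O(1)$, so $\operatorname{Hess}_{g'}\delta=o(1)$. Using the defining function $t-\delta$, the second fundamental form is $B_1+o(1)$. ∎

**Lemma 5 (completion).** *Suppose that $(N,\bar g)$ is complete and $A>0$. On $U=M\cup\{0\le t<\delta\}$, with $\sqrt\delta$ small, there is a smooth function $u:U\to(0,1]$, equal to 1 on $M$, such that $u^{-2}\bar g$ is complete and has $K<\kappa$. If $\kappa>0$ on $N\setminus M$, there is such a function on all of $N$.*

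*Proof.* Write $K$ for the curvature of $\bar g$. We may assume $K<\kappa$ on the collar. The curvature of $u^{-2}\bar g$ is
$$\mathcal K(u)=u^2K(\sigma)+u\operatorname{tr}_\sigma\operatorname{Hess}u-|du|^2 .$$
Let $\theta=\delta\,ds=dt-s\,d\delta$, so $|\theta|\ge1$. Let $\theta_\sigma$ be its restriction to $\sigma$. From $t=s\delta$ we get
$$\delta\operatorname{Hess}s=\operatorname{Hess}t-s\operatorname{Hess}\delta-\delta^{-1}(\theta\otimes d\delta+d\delta\otimes\theta).$$
Every plane meets $\ker dt$ nontrivially, so $\operatorname{tr}_\sigma\operatorname{Hess}t\ge\lambda_1-o(1)$. Put $a=\lambda_1/2>0$. Using $2|\theta_\sigma||d\delta|\le|\theta_\sigma|^2+|d\delta|^2$, we obtain
$$\operatorname{tr}_\sigma\operatorname{Hess}s\ge a/\delta-|\theta_\sigma|^2/\delta^2 .$$
Hence, for $u=w(s)$ with $w\ge0$ and $w'\le0$,
$$\mathcal K(u)\le w^2K-\frac{a\,w|w'|}{\delta}+\frac{w(w''+|w'|)|\theta_\sigma|^2-w'^2|\theta|^2}{\delta^2}. \tag{4}$$

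For the first assertion take $w(0)=1$ and $w'=-ce^s\varphi(s)$, with $c>0$ chosen so that $w(1)=0$. Then $w''+|w'|\le0$ and $1-w\le|w'|$ on $[0,1]$. Therefore
$$\mathcal K(u)\le K+|w'|\Big(2|K|-\frac{aw}\delta-\frac{|w'|}{\delta^2}\Big)\le K+|w'|\big(2|K|-\min(a/\delta,\delta^{-2})\big)\le K<\kappa .$$
Take $\delta\le1$, so that $\overline U=M\cup\{0\le t\le\delta\}$. A path in $U$ of finite $u^{-2}\bar g$-length converges in $N$ to some $p\in\overline U$. The norm of $d\log u$ in the new metric is $|du|_{\bar g}$, which is bounded near $p$. So $u(p)>0$ and $p\in U$. This proves completeness.

For the second assertion take $w=e^{-f}$, where
$$f(s)=\int_0^se^r\varphi(r)(1-r)^{-2}\,dr .$$
Then $u=w(s)$ extends smoothly by zero to $N$. Since $f''\ge f'$, we have $w(w''+|w'|)\le w'^2$. By (4), $\mathcal K(u)\le w^2K<\kappa$ on $U\setminus M$, because $K<\kappa$ and $\kappa>0$ there. Outside $U$, $\mathcal K(u)=0<\kappa$.

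Thus the open condition $\mathcal K(u)<\kappa$ holds on all of $N$. It persists for $\tilde u=u+\vartheta(1-u)$, where $\vartheta>0$ is small on $N$. As $0<\tilde u\le1$, the metric $\tilde u^{-2}\bar g$ is complete. ∎

## 3. Proofs of Theorem 1 and Corollary 2

We first construct a path as in Lemma 4 that ends at a positive definite tensor. It suffices to reach some $B\ge0$, since adding $rh$ to such a $B$ increases every $\det_\sigma$. For $n=2$ condition (2) is empty.

**Case (c).** Here $K_\Sigma<\kappa$ on all planes, by (1). Take $B_r=(1-r)A$.

For the other cases, let $G$ be a continuous metric on $\Sigma$. Let $A^-\ge0$ be the negative part of $A$ with respect to $G$. It is continuous, by functional calculus. Put $B_r=A+rA^-$, so $B_1\ge0$.

Let $(e_i)$ be a $G$-orthonormal eigenbasis of $A$, and let $a_i$ and $b_i$ be the eigenvalues of $A$ and $B_r$. Checking the three possible sign patterns gives $b_ib_j-a_ia_j\ge-a_i^-a_j^-$. If $\sum_{i<j}p_{ij}\,e_i\wedge e_j$ is the $h$-unit bivector of $\sigma$, then
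$$K_\Sigma(\sigma)-\det\nolimits_\sigma B_r=K_M(\sigma)+\sum_{i<j}(a_ia_j-b_ib_j)p_{ij}^2\le K_M(\sigma)+\sum_{i<j}a_i^-a_j^-p_{ij}^2. \tag{5}$$

**Case (b).** Take $G=h$. Then $\sum p_{ij}^2=1$, and the right side of (5) is at most $K_M(\sigma)+\lambda_1^-\lambda_2^-<\kappa$.

**Case (a).** For $n=3$, the hypothesis $\operatorname{Curv}M<\kappa$ implies (b). Let $n=4$. All bivectors of $T_x\Sigma$ are decomposable, so $\kappa-K_M$ defines a positive definite quadratic form $T$ on $\Lambda^2T_x\Sigma$.

This form is induced by an inner product $G$ on $T_x\Sigma$ that depends continuously on $x$. Indeed, after applying the Hodge star of $h$, we must solve the $3\times3$ matrix equation $\operatorname{adj}G=T$. A solution is $G=\sqrt{\det T}\;T^{-1}$. For this $G$,
$$\kappa-K_M(\sigma)=\sum_{i<j} p_{ij}^2 .$$
If $a_i,a_j<0$, the plane $e_i\wedge e_j$ is concave, and $K_\Sigma<\kappa$ on it says exactly that $a_ia_j<1$. Hence $a_i^-a_j^-<1$ for all $i<j$, and (5) gives (2).

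**Conclusion.** By [PV1, Theorem A], $g$ extends to a complete metric $\bar g$ on $N$. Lemma 4 gives a closed domain $(M',g')$ with $K<\kappa$, strictly convex boundary, and $g'>\bar g/2$. By a partition of unity, extend $g'$ to $N$ keeping $g'>\bar g/2$. This metric is complete. Lemma 5, applied to $M'$, gives the metrics in both parts of the theorem.

The retraction is the composition of the two collar projections. Since $u\le1$, it is $(1+\varepsilon)$-Lipschitz for sufficiently thin collars. ∎

*Proof of Corollary 2.* If $M$ is CAT($\kappa$), it is simply connected, and $\operatorname{Curv}M<\kappa+\varepsilon$ by [ABB]. Apply part 1 of Theorem 1, with $N$ the double of $M$. Conversely, $U$ is CAT($\kappa+\varepsilon$) for $\varepsilon<|\kappa|$, and the four-point condition passes to the limit $\varepsilon\to0$ [BH, II.3.9]. ∎

## 4. Proof of Theorem 3

We build a ball whose boundary contains a 9-dimensional disc $D$. We then modify the ball so that any extension with a small upper curvature bound almost preserves distances along many geodesics of $D$. A Bochner formula forces a harmonic replacement of $D$ to be almost totally geodesic. This is impossible, because the geodesics of $D$ in one particular direction $v$ have shortcuts through the ball.

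### 4.1. A configuration of planes

Let $v=\frac13(1,\dots,1)\in\mathbb R^9$.

**Lemma 6.** *There are finitely many pairs $X_\alpha,Y_\alpha\in\mathbb R^9$ and a positive semidefinite quadratic form $S$ on $\Lambda^2\mathbb R^9$ such that:*

1. *$S(X_\alpha\wedge Y_\alpha)=0$ for all $\alpha$;*
2. *$S(v\wedge y)>0$ whenever $v\wedge y\ne0$;*
3. *the quadratic form*
$$q(B)=\sum_\alpha\big[B(X_\alpha,X_\alpha)B(Y_\alpha,Y_\alpha)-B(X_\alpha,Y_\alpha)^2\big]$$
*is negative definite on traceless symmetric forms $B$.*

*Proof.* Take indices in $\mathbb Z/9$, and put $m=\sqrt3$ and $\beta=\sqrt m$. In Plücker coordinates $p_{ij}=X_iY_j-X_jY_i$, set
$$S=\sum_j\big(m\,p_{j,j+1}-p_{j+4,j+6}\big)^2 .$$
For each $i$, put $(a,b,c,d)=(i,i+1,i+4,i+6)$ and take the four pairs
$$(e_a+\epsilon\beta e_c,\ e_b+\epsilon\beta e_d),\qquad(e_a+\epsilon\beta e_d,\ e_b-\epsilon\beta e_c),\qquad\epsilon=\pm1. \tag{6}$$
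Also take one pair $(\sqrt w\,e_i,e_j)$ for each unordered $\{i,j\}$ at cyclic distance 3 or 4, with $w=21-4m$ and $w=27-4m$ respectively.

(1) In $\{a,b,c,d\}$, only $a,b$ are at distance 1, and only $c,d$ are at distance 2. The pairs (6) have $p_{ab}=1$ and $p_{cd}=m$. So $S$ vanishes on them. It clearly vanishes on the coordinate pairs.

(2) The equation $S(v\wedge y)=0$ means $m(y_{j+1}-y_j)=y_{j+6}-y_{j+4}$ for all $j$. A Fourier mode $\zeta^j$, with $\zeta^9=1$ and $\zeta\neq1$, can occur in $y$ only if $\sqrt3=\zeta^4(\zeta+1)$. But $|\zeta+1|=\sqrt3$ forces $\zeta$ to have order 6. So $y$ is constant.

(3) The four pairs (6) contribute to $q(B)$ the amount
$$\begin{aligned}&4(B_{aa}B_{bb}-B_{ab}^2)+12(B_{cc}B_{dd}-B_{cd}^2)+2m(B_{aa}+B_{bb})(B_{cc}+B_{dd})\\&\quad+2m\big[6B_{ac}B_{bd}-6B_{ad}B_{bc}-B_{ac}^2-B_{bd}^2-B_{ad}^2-B_{bc}^2\big].\end{aligned}$$
The second line is at most $4m(B_{ac}^2+B_{bd}^2+B_{ad}^2+B_{bc}^2)$. As $i$ varies, each index pair at distance 3 or 4 occurs exactly twice among $ac,bd,ad,bc$. Adding the coordinate pairs, we get
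$$q(B)\le\sum_{i<j}\alpha_{|i-j|}B_{ii}B_{jj}-\sum_{i<j}\alpha'_{|i-j|}B_{ij}^2,$$
where $|i-j|\in\{1,2,3,4\}$ is the cyclic distance and
$$\alpha=(4,12,21,27),\qquad\alpha'=(4,\ 12,\ 21-12\sqrt3,\ 27-12\sqrt3).$$
All entries of $\alpha'$ are positive, since $432<441$.

The first sum is a circulant quadratic form in $(B_{ii})$. On vectors with sum zero, its eigenvalues are $\sum_{k=1}^4\alpha_k\cos(2\pi kl/9)$ for $l=1,2,3,4$. To three decimals these are
$$-30.724,\qquad-0.399,\qquad-0.500,\qquad-0.378 .$$
All are negative. ∎

### 4.2. The model ball

Regard $\mathbb R^9$ as a coordinate subspace of $\mathbb R^{n-1}$. Extend $S$ by adding $p_{ij}^2$ for each index pair not contained in the first nine coordinates. Properties (1) and (2) of Lemma 6 persist. Put
$$A=(1+\tau)\langle v,\cdot\rangle^2-|\cdot|^2 .$$
A plane on which $A$ is not negative definite contains a unit vector $x$ with $\langle x,v\rangle^2\ge1/(1+\tau)$. By Lemma 6(2) and compactness, we can fix $\tau\in(0,1]$ so that $S>0$ on the compact set of these planes. Then fix $\Lambda>0$ with
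$$\Lambda S(\sigma)+\det\nolimits_\sigma A\ge0\qquad\text{for all planes }\sigma. \tag{7}$$

Let $\eta>0$ be a constant, to be specified in (9) in terms of $\tau$ and Lemma 6 only. A quadratic form on bivectors agrees on decomposable bivectors with an algebraic curvature tensor. Let $h$ be the metric near $0\in\mathbb R^{n-1}$ given by the standard quadratic normal-coordinate polynomial, with
$$K_h(\sigma)=-\Lambda S(\sigma)-\eta\qquad\text{at }0 .$$
The reflection fixing $\mathbb R^9$ is an isometry of $h$, so $\mathbb R^9$ is totally geodesic. Near $0\in\mathbb R^{n-1}\times\mathbb R$ define
$$g=dt^2+h+2tA+\mu t^2|dx|^2 .$$

For a covector $\xi$, let $\Gamma(\xi)$ be the symmetric form $\Gamma^k_{ij}\xi_k$ given by the Christoffel symbols of $g$. We claim that, for large $\mu$,
$$K_g(\sigma)+\det\nolimits_\sigma\Gamma(\xi)<0\quad\text{at }0,\text{ for all planes }\sigma\text{ and all }|\xi|\le1. \tag{8}$$
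If $\sigma\subset\ker dt$, the left side is $K_h(\sigma)-(1-\xi(\partial_t)^2)\det_\sigma A$. This is at most $-\eta$, by (7) and $S\ge0$. For general $\sigma$, the parameter $\mu$ enters only through the summand $-\mu\,|dt|_\sigma|^2$. The claim follows by compactness. Fix such a $\mu$.

By continuity there are a small Euclidean ball $W$ about $0$ and $c_1>0$ such that on $W$ we have $K_g<0$ and
$$K_g(\sigma)+\det\nolimits_\sigma(\Gamma(\xi)+c_1g)<0\qquad(|\xi|\le1).$$
We take $W$ so small that its straight segments have $g$-length less than $1/2$.

Consider a domain $\{f\le0\}\subset W$, normalized by $|df|_g=1$ on its boundary. Its second fundamental form is $A_f=\partial^2f-\Gamma(df)$. Suppose $\partial^2f\ge-c_1g$ on the tangent spaces of the boundary. On a concave plane we then have $0<-A_f\le\Gamma(df)+c_1g$, and so $K_g+\det A_f<0$. We conclude:

> (∗) There is $c_2>0$ such that every compact smooth domain in $W$ whose Euclidean principal curvatures are at least $-c_2$ has $\operatorname{Curv}<0$ for $g$.

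Fix a smooth Euclidean convex body $M_0\subset W\cap\{t\le0\}$ whose boundary contains an open neighbourhood of $0$ in $\{t=0\}$. Call this neighbourhood the *face*. Its metric is $h$ and its second fundamental form is $A$.

### 4.3. The disc and a Bochner inequality

Consider the 72 unit vectors $(e_i\pm e_j)/\sqrt2$, $i<j$, of $\mathbb R^9$. The form $A$ is negative on each of them. Their tensor squares span $\operatorname{Sym}^2\mathbb R^9$ and sum to $8I$.

Extend them to unit vector fields $V_a$ near $0$ in $(\mathbb R^9,h)$ with $\nabla_{V_a}V_a=0$. Solve $\operatorname{div}(\rho_aV_a)=0$ with $\rho_a>0$ and $\rho_a(0)=1/8$. Then $G=\sum_a\rho_aV_a\otimes V_a$ is divergence free, and $G(0)=I$.

Let $D$ be a small closed geodesic ball about $0$ in $(\mathbb R^9,h)$. We take it strictly convex, contained in the face, and such that its geodesics are minimizing. We also require that on $D$ we have $A(V_a,V_a)<0$ and the tensors $V_a\otimes V_a$ span. A *chord* is a maximal integral segment of some $V_a$ in $D$, of positive length.

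For a symmetric 2-tensor $k$ on $D$, define the constant-coefficient operator
$$\mathcal Lk=\sum_{(X,Y)=(X_\alpha,Y_\alpha)}\Big[\partial_X\partial_Y\,k(X,Y)-\tfrac12\partial_X^2\,k(Y,Y)-\tfrac12\partial_Y^2\,k(X,X)\Big].$$

**Lemma 7.** *There are $c_0,C_0>0$, depending only on the vectors in Lemma 6, such that the following holds if $D$ is small enough. We have $\mathcal Lh\ge-C_0\eta$ on $D$. Moreover, every smooth map $u$ from $\operatorname{int}D$ to a manifold $(Z,g_Z)$ with $K\le0$ that solves $\operatorname{tr}_G\nabla du=0$ satisfies*
$$\mathcal L(u^*g_Z)\le-c_0|\nabla du|^2+\eta|du|^2 .$$

*Proof.* For constant vector fields $X,Y$, write $u_X=du(X)$ and $u_{XY}=\nabla_Xu_Y=u_{YX}$. We have
$$\partial_Y\langle u_X,u_Y\rangle-\tfrac12\partial_X|u_Y|^2=\langle u_X,u_{YY}\rangle,\qquad
\tfrac12\partial_Y^2|u_X|^2=|u_{XY}|^2+\langle u_X,\nabla_Y\nabla_Xu_Y\rangle .$$
Apply $\partial_X$ to the first identity and subtract the second. For any smooth map $u$ this gives
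$$\mathcal L(u^*g_Z)=\sum_\alpha\Big[\langle u_{XX},u_{YY}\rangle-|u_{XY}|^2+\langle R^Z(u_X,u_Y)u_Y,u_X\rangle\Big].$$
For the identity map of $(D,h)$, Lemma 6(1) gives $\mathcal Lh(0)=-\eta\sum|X_\alpha\wedge Y_\alpha|^2$. The first claim follows by continuity.

By Lemma 6(3), there is $c_0>0$ such that $q(B)\le-2c_0|B|^2$ for all $G$-traceless $B$, at points near $0$. Apply this to the components of $\nabla du$. We have $u_{XY}=\nabla du(X,Y)+du(\nabla^h_XY)$, and $\nabla^h_XY$ vanishes at $0$. The curvature terms are nonpositive. Young's inequality now gives the second claim on a small $D$. ∎

Put $C_1=(9+C_0)/c_0$. Since $\tau$ and $C_1$ do not depend on $\eta$, we may choose $\eta$ at the outset so that
$$2C_1\eta<\tau^2/100. \tag{9}$$
Now $h$, $g$, $M_0$ and $D$ are fixed. Choose $r_0>0$ with $D\times[-2r_0,0]\subset M_0$. Give $H=D\times[-r_0,0]$ the length metric induced by $g$.

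### 4.4. Straightening finitely many chords

**Lemma 8.** *Let $\gamma_1,\dots,\gamma_k$ be disjoint chords and let $\varepsilon>0$. There is a Riemannian closed $n$-ball $M'$ with $\operatorname{Curv}M'<0$ and the following properties.*

1. *There is a smooth $(1+\varepsilon)$-Lipschitz map $F:H\to M'$.*
2. *Each $F\circ\gamma_i$ is pointwise $\varepsilon$-close to a smooth curve in $M'$ whose speed is within $\varepsilon$ of 1 and whose covariant acceleration has norm at most $\varepsilon$.*
3. *Every point of $M'$ is joined to a base point $o$ by a path of length at most 1 that depends continuously on the point.*

*Proof.* We first cut a ridge along each chord. On disjoint neighbourhoods of the chords in the face, choose coordinates $(z,y)\in\mathbb R\times\mathbb R^{n-2}$ with $\gamma_i(z)=(z,0)$. Let $\chi\ge0$ be a cutoff supported in these neighbourhoods and equal to 1 near the chords. For small $c>0$ put
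$$\psi=c\,\chi\cdot\big(\sqrt{|y|^2+c^4}-c^2\big).$$
The function in parentheses is convex in $(z,y)$, and its value and gradient are bounded independently of $c$. Hence, in any fixed coordinates, $\psi$ and $\partial\psi$ are $O(c)$, and $\partial^2\psi\ge-O(c)$. Along the chords, $\psi=0$, $d\psi=0$ and $\partial^2\psi=|dy|^2/c$.

Let $M_c\subset M_0$ be obtained by lowering the face to $t=-\psi(x)$. For small $c$ it is a smooth star-shaped ball, and $\operatorname{Curv}M_c<0$ by (∗). The map $F(x,t)=(x,t-\psi(x))$ from $H$ to $M_c$ is $(1+O(c))$-Lipschitz.

Along $\gamma_i$, the hypersurface $\partial M_c$ is tangent to the face. So $\gamma_i=F\circ\gamma_i$ is a geodesic of $\partial M_c$. The second fundamental form of $\partial M_c$ along $\gamma_i$ is
$$A_c=A+|dy|^2/c .$$
Fix $c$ so small that $A_c$ is positive definite on $\ker dz$ along the chords. This remains true in a neighbourhood of them in $\partial M_c$.

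Choose a continuous function $b\ge0$ supported in that neighbourhood, with $b=-A(\gamma_i',\gamma_i')$ on $\gamma_i$. Set $B_r=A_c+rb\,dz^2$. Where $b\ne0$, every plane $\sigma$ has an orthonormal basis $X,Y$ with $dz(X)=0$, and then
$$\det\nolimits_\sigma B_r=\det\nolimits_\sigma A_c+rb\,dz(Y)^2A_c(X,X)\ge\det\nolimits_\sigma A_c .$$
So (2) holds for $M_c$ with $\kappa=0$.

Let $M'$ be given by Lemma 4, with a sufficiently small error. Since $B_1\ge A_c$, the open condition (1) persists, so $\operatorname{Curv}M'<0$. Since $B_1(\gamma_i',\gamma_i')=0$, the copy of $\gamma_i$ in $\partial M'$ has arbitrarily small normal acceleration. Its tangential acceleration is also arbitrarily small, because the boundary metrics are $C^2$-close.

For property 3, use segments from a star centre of $M_c$, continued along the collar. ∎

For each $j\ge3$, choose finitely many disjoint chords such that every chord has its endpoints within $1/j$ of those of a chosen one. To do this, take a finite net and perturb its members one at a time. The chords of $V_a$ form an 8-dimensional family, in which those meeting a given smooth curve form a null set, so disjointness can be arranged.

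Let $M_j$ be given by Lemma 8 for these chords and $\varepsilon=1/j$.

**Proposition 9.** *Some $M_j$ has no complete extension with $K\le j^{-2}$.*

This implies Theorem 3. By compactness and (1), that $M_j$ has $\operatorname{Curv}<-\eta_0$ for some $\eta_0>0$. Multiply its metric by a constant $\lambda\in(0,\eta_0]$ with $j^{-2}/\lambda\ge C$. The result has $\operatorname{Curv}<-1$ and no complete extension with $K\le C$. It is CAT($-1$) by [ABB] and the Cartan–Hadamard theorem [BH, II.4.1].

### 4.5. Proof of Proposition 9

Suppose that every $M_j$ has a complete extension $N_j$ with $K\le j^{-2}$. From now on $o(1)$ refers to $j\to\infty$.

**Step 1: passing to nonpositive curvature.** Give the closed ball $P_j\subset T_oN_j$ of radius $j$ the metric $\hat g$ pulled back by $\exp_o$, which is nonsingular there. By Lemma 8(3) and the Gauss lemma, the inclusion of $M_j$ lifts to a Riemannian isometric immersion into the unit ball of $P_j$.

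The metric $j^{-2}\hat g$ has $K\le1$ and radius $1<\pi/2$. By Hessian comparison, the squared radius is strictly convex. So $P_j$ has convex boundary and no closed geodesic. A compact locally CAT(1) length space without closed geodesics is CAT(1) [BH, II.4.16]. Hence the Euclidean cone over $(P_j,j^{-2}\hat g)$ is CAT(0) [BH, II.3.14].

The smooth part of this cone has metric $dR^2+R^2j^{-2}\hat g$. Its slice $R=j$ is a copy of $(P_j,\hat g)$ with principal curvatures $1/j$. Let $Z_j$ be the closed ball of radius 2 in the cone about the centre of this slice. Since $j\sin1>2$, it lies in the smooth part. It is a compact CAT(0) Riemannian manifold with convex boundary. Call its metric $g_j$.

Composing, we obtain $(1+1/j)$-Lipschitz maps $F_j:H\to Z_j$. For each chosen chord $\gamma$, the curve $F_j\circ\gamma$ is $1/j$-close to a curve with speed within $1/j$ of 1 and acceleration at most $2/j$.

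**Step 2: curves with small acceleration.** Let $c:[0,\ell]\to Z_j$ be smooth, with $|c'|\ge\frac12$ and $\alpha=\int|c''|\le\frac12$. We claim that
$$d(c(0),c(\ell))\ge\operatorname{length}(c)-\alpha^2\ell. \tag{10}$$
Let $r=d(c(0),\cdot)$ and $w=|c'|-(r\circ c)'\ge0$, so $w(0+)=0$. As long as $r>0$, the inequality $\operatorname{Hess}r\ge0$ gives
$$w'\le\Big\langle c'',\frac{c'}{|c'|}-\nabla r\Big\rangle\le|c''|\sqrt{2w/|c'|}\le2|c''|\sqrt w .$$
Thus $w\le\alpha^2\le\frac14$, so $r$ increases along $c$ and stays positive. Integration gives (10).

Apply (10) to the curves of Step 1, and use the density of the chosen chords. Uniformly over all chords $\gamma$, with endpoints $x_\pm$, we get
$$d(F_j(x_-),F_j(x_+))\ge\operatorname{length}(\gamma)-o(1). \tag{11}$$

**Step 3: harmonic replacement.** Consider the functional
$$E(u)=\sum_a\int_D\rho_a|du(V_a)|^2\,d\mathrm{vol}_h .$$
Since $\dim D\ne2$, it is the Dirichlet energy of a smooth metric on $D$. Since $\operatorname{div}G=0$, its Euler–Lagrange equation is $\operatorname{tr}_G\nabla du=0$.

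By Hamilton's theorem [H], the Dirichlet problem with smooth data into a compact manifold with $K\le0$ and convex boundary has a smooth harmonic solution in each relative homotopy class. By convexity of energy, the solution minimizes energy in its class. We obtain solutions $u_j:D\to Z_j$ with $u_j=F_j$ on $\partial D$ and
$$E(u_j)\le E(F_j|_D)\le E_0+o(1),\qquad E_0=\sum_a\int_D\rho_a\,d\mathrm{vol}_h .$$

As $\operatorname{div}(\rho_aV_a)=0$, the measure $\rho_a\,d\mathrm{vol}_h$ is arclength on the chords of $V_a$, integrated against the finite flux measure on their entry points. By (11), the $u_j$-image of each chord $\gamma$ has length at least $\operatorname{length}(\gamma)-o(1)$. So $\sum_a\int\rho_a|du_j(V_a)|\ge E_0-o(1)$. Combined with the energy bound, this gives
$$\sum_a\int_D\rho_a\big(|du_j(V_a)|-1\big)^2\,d\mathrm{vol}_h\to0. \tag{12}$$
The tensors $V_a\otimes V_a$ span, so
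$$u_j^*g_j\to h\quad\text{in }L^1(D). \tag{13}$$

After passing to a subsequence, we also have
$$d(u_j,F_j)\to0\quad\text{almost everywhere in }D. \tag{14}$$
Indeed, by (12) we may assume that $|(u_j\circ\gamma)'|\to1$ in $L^2$ for almost every chord $\gamma:[0,\ell]\to D$ of $V_1$. Let $z$ be either $u_j(\gamma(\theta\ell))$ or $F_j(\gamma(\theta\ell))$, where $0\le\theta\le1$, and put $z_\pm=F_j(x_\pm)$. Then
$$d(z,z_-)\le\theta\ell+o(1),\qquad d(z,z_+)\le(1-\theta)\ell+o(1).$$
Let $z_\theta$ be the point at fraction $\theta$ of the geodesic from $z_-$ to $z_+$. By the CAT(0) inequality and (11),
$$d(z,z_\theta)^2\le(1-\theta)d(z,z_-)^2+\theta\,d(z,z_+)^2-\theta(1-\theta)d(z_-,z_+)^2\le o(1).$$
This proves (14).

Now multiply the inequality of Lemma 7 by a function $0\le\chi\in C_c^\infty(\operatorname{int}D)$ and integrate. By (13) and integration by parts, $\int\chi\,\mathcal L(u_j^*g_j)\,dx\to\int\chi\,\mathcal Lh\,dx$. Also $|du_j|^2\to9$ in $L^1$. Therefore
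$$\limsup_j\int\chi\,|\nabla du_j|^2\,dx\le C_1\eta\int\chi\,dx. \tag{15}$$

**Step 4: the shortcut.** We have $A(v,v)=\tau$. So for small $\ell>0$ there is a compact box in $\operatorname{int}D$ foliated by unit-speed $h$-geodesics $\gamma_y:[0,\ell]\to D$, with $y$ in an 8-disc, such that $A(\gamma_y',\gamma_y')\ge\tau/2$.

Put $t(s)=-\tau s(\ell-s)/4$. The curve $s\mapsto(\gamma_y(s),t(s))$ lies in $H$ and has the same endpoints as $\gamma_y$. Its squared speed is at most $1+\tau t+t'^2+O(\ell^4)$. Using $\sqrt x\le(1+x)/2$, its length is at most
$$\ell+\tfrac12\Big(-\frac{\tau^2\ell^3}{24}+\frac{\tau^2\ell^3}{48}\Big)+O(\ell^5)=\ell-\frac{\tau^2\ell^3}{96}+O(\ell^5).$$
Fix $\ell$, independently of $j$, so small that this is at most $\ell-\tau^2\ell^3/100$ and that $\ell\sqrt{2C_1\eta}\le\frac14$. Then, for every $y$,
$$d\big(F_j(\gamma_y(0)),F_j(\gamma_y(\ell))\big)\le\ell-\frac{\tau^2\ell^3}{100}+o(1). \tag{16}$$

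In (15), approximate from above the density of the measure $ds\,dy$ on the box. This shows that the average over $y$ of $\int_{\gamma_y}|\nabla du_j|^2$ has upper limit at most $C_1\eta\ell$. By (13), (14), Fubini's theorem and Fatou's lemma, there are a value of $y$ and a subsequence for which $c_j=u_j\circ\gamma_y$ satisfies
$$|c_j'|\to1\ \text{ in }L^1,\qquad d(c_j,F_j\circ\gamma_y)\to0\ \text{ a.e.},\qquad\int_0^\ell|c_j''|^2\le2C_1\eta\ell .$$
Hence $\int|c_j''|\le\ell\sqrt{2C_1\eta}\le\frac14$, and so $\frac12\le|c_j'|\le2$ for large $j$. The curves are thus uniformly Lipschitz, and $d(c_j,F_j\circ\gamma_y)\to0$ uniformly on $[0,\ell]$. By (10),
$$d\big(F_j(\gamma_y(0)),F_j(\gamma_y(\ell))\big)\ge\ell-2C_1\eta\,\ell^3-o(1).$$
In view of (9), this contradicts (16). Proposition 9 and Theorem 3 follow. ∎
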